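# A short proof of the tail theorem for invariant measures of critical stochastic dynamical systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brofferio and Buraczewski proved that an invariant Radon measure of a critical, asymptotically linear random dynamical system on the line behaves like $C_+\,dx/x$ at $+\infty$, with $C_+>0$, whenever its support is unbounded above. We give a short, self-contained proof. It tests the invariance equation against piecewise linear functions of $\log|x|$ and uses no renewal theory, fluctuation theory or stopping times. It also lowers the moment assumption from order $2+\varepsilon$ to order $2$ and gives a formula for $C_+$.

## 1. Introduction

Let $\mathcal R\subseteq\mathbb R$ be closed and unbounded. Let $\Psi:\mathcal R\to\mathcal R$ be a random map, jointly measurable in the randomness and the point. Assume that there are $\alpha\in[0,1)$ and random variables $A,B>0$ such that, almost surely,

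$$|\Psi(x)-Ax|\le B(1+|x|^\alpha)\qquad\text{for all }x\in\mathcal R. \tag{1}$$

A Radon measure $\nu$ on $\mathcal R$ is *invariant* if $\int \mathbb E f(\Psi(x))\,\nu(dx)=\int f\,d\nu$ for every $f\in C_c(\mathbb R)$. Throughout, we write

$$\xi=\log A,\qquad h(x)=\log\max(x,1),\qquad Df(x)=\mathbb E f(\Psi(x))-f(x).$$

**Theorem.** *Assume (1) and*

$$\mathbb E\xi=0,\qquad 0<\sigma^2:=\mathbb E\xi^2<\infty,\qquad \mathbb E(\log^+B)^2<\infty,$$

*and assume that there is no $p$ with $\xi\in p\mathbb Z$ almost surely. Let $\nu$ be an invariant Radon measure with $\nu(z,\infty)>0$ for all $z$. Then there is $C_+\in(0,\infty)$ such that*

$$\lim_{z\to\infty}\int_{(0,\infty)}\phi(x/z)\,\nu(dx)=C_+\int_0^\infty\phi(a)\,\frac{da}{a}\qquad\text{for all }\phi\in C_c(0,\infty). \tag{2}$$

*Moreover, $Dh$ is $\nu$-integrable and*

$$C_+=\frac{2}{\sigma^2}\int Dh\,d\nu. \tag{3}$$

### Previous results

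For the affine maps $\Psi(x)=Ax+B$, Babillot, Bougerol and Elie [1] proved that the invariant Radon measure exists and is unique up to a constant factor. Under a support condition they also obtained (2) up to a slowly varying function. Buraczewski [4] showed that this function can be taken constant when $\xi$ is spread out and $\mathbb E[A^\gamma+A^{-\gamma}+|B|^\gamma]<\infty$ for some $\gamma>0$. Brofferio, Buraczewski and Damek [3] removed the spread-out assumption and worked in $\mathbb R^d$. Kolesko [10] treated similarities of $\mathbb R^d$.

The best previous result in our setting is Theorem 1.1 of Brofferio and Buraczewski [2]. It gives (2) for continuous maps satisfying (1), with our second moments replaced by

$$\mathbb E(|\log A|+\log^+B)^{2+\varepsilon}<\infty\quad\text{for some }\varepsilon>0.$$

Theirs is the only proof in this generality that I know of. After a conjugation reducing to $\alpha=0$, it has three stages:

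1. A logarithmic bound on $\nu[-z,z]$ and a lower bound on its tail are derived from the renewal theorem on the affine group and a ladder decomposition of the potential.
2. A ratio limit theorem is derived from the Choquet–Deny theorem.
3. A Poisson equation is analysed using direct Riemann integrability estimates, the duality lemma, moments of ladder heights and the classical renewal theorem.

The recent work of Grama, Mentemeier and Xiao [9] gives two-sided tail bounds for recursions with positive matrices. It also relies on a Poisson equation, duality and renewal theory.

### What is new

The main contribution is the proof. It looks at only one step of the Markov chain and treats all $\alpha\in[0,1)$ directly. Of the tools listed above it keeps only the Choquet–Deny theorem for bounded functions on $\mathbb R$, whose short proof is recalled in the appendix.

The theorem contains [2, Theorem 1.1]. In addition, it allows $\varepsilon=0$, does not require $\Psi$ to be continuous, and identifies the constant by (3). Section 4, which is not needed for the proof, shows that the moment condition on $B$ is necessary for positive affine maps.

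### The idea and its sources

On the logarithmic scale, the chain makes the step $\xi$ up to an integrable error. The drift of the function $(h-t)^+$ is therefore close to a fixed nonnegative bump centred at $t$. Its integral against $\nu$ thus measures the mass of $\nu$ near $e^t$. Invariance forces this integral to be an affine function of $t$. It is also bounded, so it is constant.

The bump is the one that appears in the discrete Tanaka formula. Estimating occupation measures through drifts of test functions is standard for Lamperti-type chains; see Denisov, Korshunov and Wachtel [6] for the transient case. Applying the Choquet–Deny theorem to limits of translates is the device of Feller's proof of the renewal theorem [7, Ch. XI], and it is also used in [1, 2, 3]. Formula (3) is a critical analogue of Goldie's formula [8] in the contracting case.

## 2. Two elementary computations

### The bump

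Since $\mathbb E\xi=0$, we can define $k$ by either of the expressions

$$k(u)=\mathbb E(u-\xi)^+-u^+=\mathbb E(\xi-u)^+-(-u)^+. \tag{4}$$

Thus $k(u)=\mathbb E(u-\xi)^+$ for $u\le0$, and $k(u)=\mathbb E(\xi-u)^+$ for $u\ge0$. Hence $k$ is continuous, nonnegative and monotone on each half-line, and

$$k(0)=\mathbb E\xi^+>0,\qquad \int_{\mathbb R}k=\tfrac12\mathbb E(\xi^-)^2+\tfrac12\mathbb E(\xi^+)^2=\frac{\sigma^2}{2}.$$

For $\varphi\in C_c^2(\mathbb R)$, Taylor's formula gives $\int\varphi''(y-u)(u-b)^+\,du=\varphi(y-b)$. Taking $b=\xi$ and $b=0$, we obtain

$$(\varphi''*k)(y)=\mathbb E\varphi(y-\xi)-\varphi(y). \tag{5}$$

### The error

Put $L(x)=h(|x|)=\log^+|x|$.

**Lemma.** *There is a bounded, nonincreasing, Lebesgue integrable function $r$ on $[0,\infty)$ such that, for all $x\in\mathcal R$,*

$$\mathbb E\big|L(\Psi(x))-L(x)-\xi\big|\le r(L(x)),\qquad \mathbb E\big|h(\Psi(x))-h(x)-\xi\mathbf 1_{\{x>1\}}\big|\le r(L(x)).$$

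*Proof.* We may assume $B\ge1$. Let $\beta=1-\alpha$ and define $Z$ by $e^{\beta Z}=4Be^{|\xi|}$. Then $Z\ge|\xi|+\log4>1$ and $\mathbb EZ^2<\infty$. Write $s=L(x)$. We bound the two absolute values in the statement pointwise.

If $s\le Z$, then (1) gives $|\Psi(x)|\le(A+2B)e^Z\le e^{2Z}$. Since $0\le h\le L$, both absolute values are at most $3Z$.

If $s>Z$, then $|x|=e^s>1$, and (1) gives $\Psi(x)=Ax(1+\theta)$ with

$$|\theta|\le 2(B/A)e^{-\beta s}\le\tfrac12e^{-\beta(s-Z)}\le\tfrac12.$$

So $\Psi(x)$ has the sign of $x$, and $|\Psi(x)|\ge Ae^Z/2>1$. Both absolute values are then at most $|\log(1+\theta)|\le2|\theta|\le e^{-\beta(s-Z)}$.

We can therefore take $r(s)=3\,\mathbb E\big[Ze^{-\beta(s-Z)^+}\big]$. It satisfies $r(0)=3\,\mathbb EZ<\infty$ and $\int_0^\infty r=3\,\mathbb E[Z(Z+1/\beta)]<\infty$. ∎

For $t\ge0$, our test functions are

$$f_t=(t-L)^+,\qquad g_t=(h-t)^+.$$

The map $y\mapsto y^+$ is 1-Lipschitz. So the lemma, combined with the first and the second expression in (4) respectively, gives

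$$\big|Df_t(x)-k(t-L(x))\big|\le r(L(x)), \tag{6}$$

$$\big|Dg_t(x)-\mathbf 1_{\{x>1\}}\,k(t-L(x))\big|\le r(L(x)). \tag{7}$$

## 3. Proof of the theorem

Invariance implies that $Df$ is $\nu$-integrable and $\int Df\,d\nu=0$ for every $f\in C_c(\mathbb R)$.

Let $m$ and $m_+$ be the images under $L$ of $\nu$ and of $\nu|_{(1,\infty)}$. They are Radon measures on $\mathbb R$, carried by $[0,\infty)$, and $m_+\le m$.

Choose $\kappa,\delta>0$ with $k\ge\kappa$ on $[-\delta,\delta]$. Since $r$ is nonincreasing and integrable, we can choose $t_0>0$ such that the points $t_j=t_0+j\delta$ satisfy

$$\sum_{j\ge0}r(t_j)\le\kappa/2. \tag{8}$$

### Step 1. An upper bound

Let $I(t)=\int_{[0,t]}r\,dm$, which is finite and nondecreasing in $t$. The function $f_t$ belongs to $C_c(\mathbb R)$. It is nonnegative and vanishes on $\{L>t\}$, so $Df_t\ge0$ on that set. By (6),

$$0=\int Df_t\,d\nu\ \ge\ \int_{\{L\le t\}}Df_t\,d\nu\ \ge\ \kappa\,m[t-\delta,t]-I(t).$$

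Thus $m[t-\delta,t]\le I(t)/\kappa$ for all $t\ge0$. Together with (8), this gives

$$I(t_n)-I(t_0)\le\sum_{j<n}r(t_j)\,m[t_j,t_{j+1}]\le\tfrac12I(t_n).$$

Hence $I(t_n)\le2I(t_0)$ for every $n$, and consequently

$$\int r(L(x))\,\nu(dx)<\infty,\qquad \sup_{t\in\mathbb R}m[t,t+\delta]<\infty. \tag{9}$$

### Step 2. The smoothed measure converges

Put

$$K(t)=(k*m_+)(t)=\int_{\{x>1\}}k(t-L(x))\,\nu(dx).$$

Since $k$ is bounded, integrable and monotone on each half-line, $\sum_{j\in\mathbb Z}\sup_{[j\delta,(j+1)\delta]}k$ is finite. So $K$ is bounded, by (9). It now follows from (7) and (9) that $Dg_t$ is $\nu$-integrable and that

$$G(t)=\int Dg_t\,d\nu$$

is a bounded function of $t\ge0$.

For $0\le t<T$, the continuous function $g_t-(1-\tfrac tT)g_0-\tfrac tT g_T$ vanishes for $x\le1$ and for $x\ge e^T$. By invariance,

$$G(t)=\Big(1-\frac tT\Big)G(0)+\frac tT\,G(T).$$

Let $T\to\infty$. Since $G$ is bounded and $g_0=h$, we obtain

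$$G(t)=c:=\int Dh\,d\nu\qquad\text{for all }t\ge0. \tag{10}$$

For fixed $x$, as $t\to\infty$, we have $k(t-L(x))\to0$. We also have $Dg_t(x)\to0$, because $\mathbb Eh(\Psi(x))<\infty$. By (7), (9) and dominated convergence, $G(t)-K(t)\to0$. Therefore

$$\lim_{t\to\infty}K(t)=c. \tag{11}$$

### Step 3. The limit is positive

Let $M=\sup_{t\ge t_0}m_+[t,t+\delta]$. It is finite by (9), and it is positive because $\nu(e^{t_0},\infty)>0$.

Fix $t\ge t_0$. The function $g_t$ is nonnegative and vanishes on $\{x<e^t\}$, so $Dg_t\ge0$ on that set. By (10) and (7),

$$c\ \ge\ \int_{\{x\ge e^t\}}Dg_t\,d\nu\ \ge\ \kappa\,m_+[t,t+\delta]-\int_{[t,\infty)}r\,dm_+.$$

By (8), the last integral is at most $M\sum_{j\ge0}r(t+j\delta)\le\kappa M/2$. Taking the supremum over $t\ge t_0$ gives $c\ge\kappa M/2>0$.

### Step 4. Removing the smoothing

We use the following classical fact, proved in the appendix.

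> **Choquet–Deny theorem [5].** Suppose there is no $p$ with $\xi\in p\mathbb Z$ almost surely. Then every bounded continuous function $u$ on $\mathbb R$ with $\mathbb Eu(y-\xi)=u(y)$ for all $y$ is constant.

Let $\varphi\in C_c^2(\mathbb R)$ and $F=\varphi*m_+$. By (9), $F$ and $F'$ are bounded. By Fubini's theorem, (5) and (11), as $t\to\infty$,

$$\mathbb EF(t-\xi)-F(t)=(\varphi''*K)(t)\to c\int\varphi''=0,\qquad (k*F)(t)=(\varphi*K)(t)\to c\int\varphi.$$

By the Arzelà–Ascoli theorem, every sequence $\tau_n\to\infty$ has a subsequence along which $F(\tau_n+\cdot)$ converges pointwise to a bounded continuous function $u$. Dominated convergence gives, for all $y$,

$$\mathbb Eu(y-\xi)=u(y),\qquad (k*u)(y)=c\int\varphi.$$

By the first identity, $u$ is constant. By the second, its value is $(2c/\sigma^2)\int\varphi$. This value does not depend on the sequence, so

$$\lim_{t\to\infty}\int\varphi(t-s)\,m_+(ds)=\frac{2c}{\sigma^2}\int\varphi. \tag{12}$$

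Every $\varphi\in C_c(\mathbb R)$ is a uniform limit of $C^2$ functions supported in a fixed compact set. By (9), the limit (12) therefore holds for all $\varphi\in C_c(\mathbb R)$.

Finally, take $\varphi(y)=\phi(e^{-y})$ and $t=\log z$. Then $\varphi(t-\log x)=\phi(x/z)$, which vanishes for $0<x\le1$ once $z$ is large. Also $\int\varphi=\int_0^\infty\phi(a)\,da/a$. So (12) is exactly (2), with $C_+=2c/\sigma^2\in(0,\infty)$. This also proves (3). ∎

## 4. The moment condition on $B$

**Proposition.** *Let $\Psi(x)=Ax+B$ on $[0,\infty)$, with $A,B>0$, $\mathbb E\xi=0$ and $0<\mathbb E\xi^2<\infty$. If some invariant Radon measure satisfies (2) with $0<C_+<\infty$, then $\mathbb E(\log^+B)^2<\infty$.*

*Proof.* We keep the notation above. By (2), $m_+[t,t+1)\to C_+$. Hence $K$ is bounded, and

$$\int(w-s)^+\,m_+(ds)\sim\tfrac12C_+w^2\qquad(w\to\infty). \tag{13}$$

The function $f_t$ is maximal on $[0,1]$, so $Df_t\le0$ there. By invariance, $\int_{\{x>1\}}Df_t\,d\nu\ge0$. For $x>1$, (4) and the inequality $L\ge\log$ give

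$$Df_t(x)\le k(t-\log x)-\mathbb E\big[(t-\log(Ax))^+-(t-\log(Ax+B))^+\big].$$

The expression in square brackets is nonnegative and tends to $\log(1+B/(Ax))$ as $t\to\infty$. Integrating over $x>1$ and applying Fatou's lemma, we obtain

$$\mathbb E\int_{\{x>1\}}\log\Big(1+\frac{B}{Ax}\Big)\,\nu(dx)\le\sup K<\infty.$$

The integrand is at least $(W-\log x)^+$, where $W=\log(B/A)$. By (13), $\mathbb E(W^+)^2<\infty$. The claim follows from $\log^+B\le W^++|\xi|$. ∎

## Appendix. Proof of the Choquet–Deny theorem

This argument is known; I recall it from the work of A. Raugi. Write $Qf(y)=\mathbb Ef(y-\xi)$, so that $Qu=u$, and put

$$v(y)=\mathbb E\big(u(y-\xi)-u(y)\big)^2=Q(u^2)(y)-u(y)^2.$$

For every $b$, Jensen's inequality gives

$$\big(u(y-b)-u(y)\big)^2\le\mathbb E\big(u(y-\xi-b)-u(y-\xi)\big)^2.$$

Integrating over $b$ with respect to the law of $\xi$ yields $v\le Qv$. Hence, for all $n$,

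$$nv\le\sum_{j<n}Q^jv=Q^n(u^2)-u^2\le\|u\|_\infty^2,$$

and so $v=0$. By continuity, every point in the support of the law of $\xi$ is a period of $u$. The periods form a closed subgroup of $\mathbb R$ that is not of the form $p\mathbb Z$. This subgroup is therefore $\mathbb R$, and $u$ is constant. ∎
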